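\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Positive energy representations restricted to de Sitter groups]{Explicit branching laws for positive energy representations from conformal groups to de Sitter groups and applications}
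\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the restriction of every irreducible unitary positive energy representation of the conformal group $\widetilde{\mathrm{SO}}_0(n,2)$, $n\geq3$, to the de Sitter group $\Spin(n,1)$, and express the Plancherel density as a quotient of gamma functions. All spins are allowed, including mixed symmetry types and spinors, and all conformal dimensions down to the unitarity bound. This solves a problem of Penedones--Salehi Vaziri--Sun and proves the decomposition they conjectured for symmetric tensors. The proof identifies the operator-valued Berezin kernel with a reflected Knapp--Stein kernel and diagonalizes it by a Fourier transform. The same eigenvalues give explicit $L^2$-models on the forward light cone.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a Lie group of Hermitian type and $H$ a symmetric subgroup whose symmetric space is totally real in that of $G$. The restriction to $H$ of a unitary lowest weight representation of $G$ usually has continuous spectrum. It is governed by the spherical transform of a positive definite function on $H$, the \emph{Berezin kernel}. For one-dimensional lowest $K$-types this transform has been studied in depth (see e.g. \cite{vDH,Neretin,Zhang}). Most lowest weight representations, however, have a higher-dimensional lowest $K$-type, and then the kernel is operator-valued.

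This paper treats all unitary lowest weight representations for the pair
$$ G=\widetilde{\mathrm{SO}}_0(n,2)\supseteq H=\Spin(n,1),\qquad n\geq3. $$
These are the positive energy representations of the conformal group, and their restriction to $H$ describes the states of a conformal field theory on $n$-dimensional de Sitter space. Penedones, Salehi Vaziri and Sun \cite[Section 1]{PSS} pose the decomposition of this restriction as an unsolved problem. They work it out for $n\leq3$ and for scalars. For symmetric tensors and $n\geq4$ they state a conjecture supported by numerical computations \cite[Table 1.4]{PSS}.

Several further cases are known. The scalar representations were decomposed by Sepp\"anen \cite{Seppanen}; see also \cite{vDH,Neretin}. For holomorphic discrete series, the restriction principle \cite{Howe,OO} gives an abstract equivalence with an $L^2$-space over $H/K$. It does not give the Plancherel density, and the representations near the unitarity bound lie outside its range. The massless representations remain irreducible on $H$ by \cite{AL}, and spectral densities for some fields of low spin were computed in \cite{LPSS}. We are not aware of a decomposition covering all spins, nor of a general formula for the density.

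Our method comes from the work of Arends, Bang-Jensen and Frahm \cite{ABF} on the unitary dual of $\mathrm{SO}_0(n+1,1)$. They show that the Fourier transform of an operator-valued Knapp--Stein kernel on $\R^n$ acts by a scalar on each $\mathrm{SO}(n-1)$-type. They determine these scalars by a recursion and read off the invariant inner products from their signs. We observe that in half-space coordinates the Berezin kernel is such a Knapp--Stein kernel, evaluated at a point and the mirror image of another. This allows us to apply their idea to a branching problem for a group of rank two.

The results are as follows.

\subsection*{Positive energy representations}

Put $K=\Spin(n)$, $M=\Spin(n-1)$ and
$$ \rho=\tfrac{n-1}2,\qquad m=\lfloor\tfrac n2\rfloor,\qquad r=\lfloor\tfrac{n-1}2\rfloor. $$
The irreducible lowest weight modules $L_{\sigma,\Delta}$ of $G$ are labeled by a \emph{spin} $\sigma=(\sigma_1,\ldots,\sigma_m)\in\widehat K$ and a \emph{conformal dimension} $\Delta$. Apart from the trivial representation, they are unitary exactly for $\Delta\geq\Delta_\sigma$, with $\Delta_\sigma$ given in \eqref{eq:bound}. Under $M$ we have a multiplicity-free decomposition $V_\sigma=\bigoplus_{\tau\preceq\sigma}W_\tau$. We abbreviate
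$$ z=\Delta-\rho,\qquad \lambda_j=\sigma_j+\tfrac n2-j,\qquad \Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b). $$

\subsection*{The Fourier transform of the Berezin kernel}

Let $\Omega\subseteq\R^n$ be the open forward light cone and $|\xi|$ the Lorentz norm of $\xi\in\Omega$. The first result covers all non-trivial unitary $L_{\sigma,\Delta}$ except the massless ones.

\begin{thmalph}[see Theorem~\ref{thm:Laplace} and Corollary~\ref{cor:model}]
If $L_{\sigma,\Delta}$ is unitary and $\Delta>\sigma_1+\frac{n-2}2$, then it can be realized on the Hilbert space of functions $f:\Omega\to V_\sigma$ with norm
$$ \|f\|^2=\sum_{\tau\preceq\sigma}w_\Delta(\tau)\int_\Omega\|\pr_{W_\tau}f(\xi)\|^2|\xi|^{2\Delta-n}\,d\xi, $$
taken modulo null vectors. The weights $w_\Delta(\tau)\geq0$ are given by \eqref{eq:kappa} and \eqref{eq:w}.
\end{thmalph}

\subsection*{The Plancherel formula}

Let $\Phi_\Delta:H\to\End(V_\sigma)$ be the matrix coefficient of $L_{\sigma,\Delta}$ on its lowest $K$-type. For an irreducible representation $\omega$ of $H$ containing $\sigma$, let $\Psi_\omega$ be its matrix coefficient on this $K$-type. Write $\mu$ for the Plancherel measure of $H$.

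\begin{thmalph}[see Theorem~\ref{thm:Plancherel}]\label{thm:B}
For $\Re\Delta>\rho$ we have
$$ \Phi_\Delta(h)=\frac1{\dim\sigma}\int b_\Delta(\omega)\Psi_\omega(h)\,d\mu(\omega), $$
the integral being over all tempered $\omega$ containing $\sigma$. If $\omega$ has infinitesimal character $(\Lambda_1,\ldots,\Lambda_{r+1})$, then
\begin{equation}\label{eq:b}
b_\Delta(\omega)=2^n\pi^{\frac n2}\,\frac{\prod_{i=1}^{r+1}\Gamma(z\pm\Lambda_i)}{\prod_{j=1}^m\Gamma(z+\frac12\pm\lambda_j)}\times
\begin{cases}1&\text{for $n$ even,}\\ \big(\Gamma(z)\Gamma(z+\frac12)\big)^{-1}&\text{for $n$ odd.}\end{cases}
\end{equation}
\end{thmalph}

\subsection*{Branching laws}

The zeros of \eqref{eq:b} determine the restriction. For $\tau\preceq\sigma$ let $\omega_{\tau,\nu}$ denote the principal series of $H$. For even $n$ let $D^\pm_{\tau,\nu}$ denote its discrete series constituents, and let $\varepsilon$ be the sign of $\sigma_m$. Put
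\begin{equation}\label{eq:Htau}
\mathcal H_\tau=\int^\oplus_{i\R_{>0}}\omega_{\tau,\nu}\,d\nu\ \oplus\bigoplus_{\substack{0<\nu<|\sigma_m|\\ \nu\in\sigma_m+\frac12+\Z}}D^{\varepsilon}_{\tau,\nu},
\end{equation}
where the discrete sum is omitted for odd $n$. Let $p$ be the number of indices $i$ with $|\sigma_i|=\sigma_1$.

\begin{thmalph}[see Theorem~\ref{thm:branching}]
Let $\sigma\neq0$. Then
$$ L_{\sigma,\Delta}|_H\simeq\bigoplus_{\tau\preceq\sigma}\mathcal H_\tau\qquad(\Delta>\Delta_\sigma). $$
For $\Delta=\Delta_\sigma$, $\sigma_1\geq1$ and $p<\frac n2$, exactly the summands with $|\tau_p|=\sigma_1$ remain. In the other cases with $\Delta=\Delta_\sigma$ the restriction is irreducible.
\end{thmalph}

Theorem~\ref{thm:branching} also identifies these irreducible restrictions and includes $\sigma=0$.

\subsection*{Applications to conformal fields and local periods}

For $\sigma=(J,0,\ldots,0)$ we obtain the conjectured decomposition with explicit densities (Corollary~\ref{cor:PSS}). We also write out the case $n=4$, which was left open in \cite{PSS}, and find all non-tempered representations of $H$ that can occur. Finally, \eqref{eq:b} evaluates a local period integral for the pair $(G,H)$.

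\subsection*{Idea of the proof}

We do not integrate $\Phi_\Delta$ against spherical functions. We integrate it first over the unipotent subgroup $N\simeq\R^{n-1}$ of $H$. Up to a homogeneity factor, the result is the integral of the Knapp--Stein kernel over a hyperplane, which is the value of its Fourier transform in the normal direction. This operator is scalar on each $W_\tau$. A commutator with the Casimir element of $M$ relates neighboring eigenvalues, as in \cite{ABF}, and one eigenvalue can be computed directly. The remaining integral over $A$ is a beta integral.

\section{Positive energy representations and the Berezin kernel}

We fix notation and collect the known facts about $G$ and $H$ that we use. Then we reduce the branching problem to the study of a single kernel.

\subsection{Groups and coordinates}

Let $\mathfrak g=\mathfrak{so}(n,2)$ be defined by the form $x_1^2+\cdots+x_n^2-x_{n+1}^2-x_{n+2}^2$, and let $G$ be the simply connected group with this Lie algebra. The subalgebras
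$$ \mathfrak h=\mathfrak{so}(n,1),\qquad\mathfrak k=\mathfrak{so}(n),\qquad\mathfrak m=\mathfrak{so}(n-1) $$
act on the first $n+1$, $n$ and $n-1$ coordinates. Their analytic subgroups are $H$, $K$ and $M$. For $1\leq j,k\leq n-1$ and $v\in\R^{n-1}$ put
$$ X_{jk}=E_{jk}-E_{kj},\qquad Y_j=E_{jn}-E_{nj},\qquad Y_v=\sum_jv_jY_j. $$
We realize $K$ in the Clifford algebra with generators $\eta_1,\ldots,\eta_{n-1}$ and relations $\eta_j\eta_k+\eta_k\eta_j=-2\delta_{jk}$. Then $Y_j=\frac12\eta_j$, and $X_{jk}=-\frac12\eta_j\eta_k$ for $j\neq k$. For $x\in\R^{n-1}$ and $y>0$ define
$$ u(x,y)=\frac{y+\sum_jx_j\eta_j}{\sqrt{\|x\|^2+y^2}}\in K. $$
For a unit vector $v$ we have
\begin{equation}\label{eq:u}
\exp(\varphi Y_v)e_n=(v\sin\varphi,\cos\varphi),\qquad u(v\sin\varphi,\cos\varphi)=\exp(2\varphi Y_v).
\end{equation}
Thus $u(x,y)$ lifts the product of the reflections along $(x,y)$ and $e_n$.

Let $a_t=\exp t(E_{n,n+1}+E_{n+1,n})$ and let $H=NAK$ be the Iwasawa decomposition. We write $N=\{n_x:x\in\R^{n-1}\}$, compatibly with the action of $M$, so that $a_tn_xa_{-t}=n_{e^tx}$. We scale $x$ so that $n_xa_tK\mapsto(x,e^t)$ identifies $H/K$ with the upper half-space of curvature $-1$. This fixes $x$ up to a sign, which is chosen in Lemma~\ref{lem:halfspace}. The Haar measure is $dh=e^{-2\rho t}dx\,dt\,dk$ for $h=n_xa_tk$, where $K$ has volume one.

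\subsection{Representations of \texorpdfstring{$K$ and $H$}{K and H}}\label{sec:repsH}

Highest weights $\sigma=(\sigma_1,\ldots,\sigma_m)$ of $K$ and $\tau=(\tau_1,\ldots,\tau_r)$ of $M$ may be integral or half-integral. The relation $\tau\preceq\sigma$ means that $\sigma_1-\tau_1\in\Z$ and
\begin{align*}
&\sigma_1\geq\tau_1\geq\sigma_2\geq\ldots\geq\tau_{m-1}\geq|\sigma_m|&&(n=2m),\\
&\sigma_1\geq\tau_1\geq\sigma_2\geq\ldots\geq\sigma_m\geq|\tau_m|&&(n=2m+1).
\end{align*}
We put $l_i=\tau_i+\rho-i$ and write $\pr_\tau=\pr_{W_\tau}$.

The principal series $\omega_{\tau,\nu}$ acts by left translation on functions $f:H\to W_\tau$ with
$$ f(hm'a_tn_x)=e^{-(\nu+\rho)t}\tau(m')^{-1}f(h)\qquad(m'\in M). $$
Its infinitesimal character is $(l_1,\ldots,l_r,\nu)$. It contains $\sigma$ once if $\tau\preceq\sigma$, and not at all otherwise. We use the following facts (see \cite{Hirai,Thieleker} and \cite[Chapters XIII and XVI]{Knapp}).

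\begin{enumerate}[(A)]
\item\label{fact:sub} Every irreducible admissible representation of $H$ is a composition factor of some $\omega_{\tau,\nu}$.
\item\label{fact:disc} Let $n=2m$, $0\leq\nu<\tau_r$ and $\nu\in\tau_r+\frac12+\Z$. Then $\omega_{\tau,\nu}$ has two composition factors $D^\pm_{\tau,\nu}$, whose $K$-types are the $\sigma\succeq\tau$ with $\pm\sigma_m>\nu$. For $\nu>0$ these are the discrete series of $H$, and for $\nu=0$ they are limits of discrete series.
\item\label{fact:odd} For odd $n$ there is no discrete series. The representation $\omega_{\tau,0}$ is irreducible, and its class does not change if $\tau_r$ is replaced by $-\tau_r$.
\item\label{fact:Planch} The representations $\omega_{\tau,\nu}$ with $\nu\in i\R_{>0}$ are irreducible and pairwise inequivalent. The measure $\mu$ is carried by them and by the discrete series. For each $\tau$ it has a positive density in $\nu$ of polynomial growth. For $\tau=0$ this density is a constant multiple of $\Gamma(\rho\pm\nu)/\Gamma(\pm\nu)$.
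\end{enumerate}

Suppose that an admissible representation $\omega$ contains $\sigma$ exactly once. Let $j_\omega$ be a $K$-embedding of $V_\sigma$, taken isometric if $\omega$ is unitary, and let $P_\sigma$ be the $K$-equivariant projection onto its image. We set
$$ \Psi_\omega(h)=j_\omega^{-1}P_\sigma\,\omega(h)j_\omega\in\End(V_\sigma). $$
This function depends only on the composition factor of $\omega$ that contains $\sigma$.

\subsection{The Berezin kernel}

Let $\mathcal E\in i\mathfrak{so}(2)$ be the energy operator. It is normalized so that $\operatorname{ad}\mathcal E$ has eigenvalues $0$ and $\pm1$, and we write $\mathfrak p^\pm$ for the eigenspaces of $\pm1$. The module $L_{\sigma,\Delta}$ is the irreducible module generated by a copy of $V_\sigma$ that is annihilated by $\mathfrak p^-$ and on which $\mathcal E=\Delta$. By \cite{EHW,Jakobsen} it is unitarizable if and only if $(\sigma,\Delta)=(0,0)$ or $\Delta\geq\Delta_\sigma$, where
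\begin{equation}\label{eq:bound}
\Delta_\sigma=\begin{cases}\frac{n-2}2&\text{if }\sigma=0,\\ \frac{n-1}2&\text{if }\sigma_1=\frac12,\\ \sigma_1+n-1-p&\text{if }\sigma_1\geq1.\end{cases}
\end{equation}
In this case $L_{\sigma,\Delta}$ also denotes the corresponding unitary representation of $G$. Note that $\Delta_\sigma\geq\sigma_1+\frac{n-2}2$. We call $L_{\sigma,\Delta}$ \emph{massless} if it is unitary and $\Delta=\sigma_1+\frac{n-2}2$.

For every $\Delta\in\C$ define
$$ \Phi_\Delta(k_1a_tk_2)=\cosh(t/2)^{-2\Delta}\sigma(k_1k_2)\qquad(k_1,k_2\in K,\ t\in\R). $$
This is well defined, because $k_1k_2$ is the $K$-component of $k_1a_tk_2$ in the Cartan decomposition.

\begin{lemma}\label{lem:GNS}
Let $L=L_{\sigma,\Delta}$ be unitary and non-trivial.
\begin{enumerate}[(i)]
\item The subspace $V_\sigma$ is cyclic for $H$, and $\langle L(h)v,v'\rangle=\langle\Phi_\Delta(h)v,v'\rangle$ for $v,v'\in V_\sigma$.
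\item Let $\mathbf m$ be a finite positive measure on the set of $\omega\in\widehat H$ containing $\sigma$, and suppose that $\Phi_\Delta=\int\Psi_\omega\,d\mathbf m(\omega)$. Then $L(h)v\mapsto(\omega(h)j_\omega v)_\omega$ extends to a unitary equivalence $L|_H\simeq\int^\oplus\omega\,d\mathbf m(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution of $\mathfrak g$ with fixed points $\mathfrak h$ sends $\mathcal E$ to $-\mathcal E$, so it exchanges $\mathfrak p^+$ and $\mathfrak p^-$. Hence $\mathfrak g_\C=\mathfrak h_\C+\C\mathcal E+\mathfrak p^-$ and $\mathcal U(\mathfrak g)V_\sigma=\mathcal U(\mathfrak h)V_\sigma$. This proves cyclicity.

Every $v\in V_\sigma$ is a lowest weight vector of weight $\Delta$ for the subalgebra $\mathfrak{so}(1,2)$ acting on the last three coordinates. The other weight vectors in the representation generated by $v$ have larger energy, so they are orthogonal to $V_\sigma$. The projection of $L(a_t)v$ to $V_\sigma$ is therefore given by the lowest weight matrix coefficient of $\widetilde{\mathrm{SL}}(2,\R)$, and equals $\cosh(t/2)^{-2\Delta}v$. This proves (i).

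By (i), the map in (ii) preserves inner products and extends to an isometric intertwining operator. The direct integral is multiplicity-free, so the image is the integral over a measurable subset. This subset has full measure since every $j_\omega$ is non-zero.
\end{proof}

We now introduce the kernel
$$ \mathcal K_\Delta(x,y)=(\|x\|^2+y^2)^{-\Delta}\sigma(u(x,y))\qquad(x\in\R^{n-1},\ y>0). $$
If $\sigma$ extends to $\mathrm O(n)$, this is the Knapp--Stein kernel of \cite{ABF} with parameter $\frac n2-\Delta$, multiplied by the reflection along $e_n$.

\begin{lemma}\label{lem:halfspace}
For a suitable sign of the coordinate $x$, and with $y=e^t$ and $y'=e^{t'}$, we have
$$ \Phi_\Delta\big((n_{x'}a_{t'})^{-1}n_xa_t\big)=(4yy')^\Delta\,\mathcal K_\Delta(x-x',y+y'). $$
\end{lemma}

\begin{proof}
We have $(n_{x'}a_{t'})^{-1}n_xa_t=n_{(x-x')/y'}a_{t-t'}$, and $\mathcal K_\Delta$ is homogeneous of degree $-2\Delta$. So we may assume that $x'=0$ and $t'=0$. After conjugating by $M$, we may also assume that $x=se_1$. Then $g=n_xa_t$ lies in $\Spin(2,1)\simeq\mathrm{SL}(2,\R)$, and
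$$ g=\begin{pmatrix}y^{1/2}&sy^{-1/2}\\0&y^{-1/2}\end{pmatrix},\qquad g+(g^{\top})^{-1}=y^{-1/2}\begin{pmatrix}1+y&s\\-s&1+y\end{pmatrix}. $$
On the other hand, if $g=k_1a_dk_2$, then $g+(g^{\top})^{-1}=2\cosh(d/2)k_1k_2$. Hence
$$ \cosh^2(d/2)=\frac{s^2+(1+y)^2}{4y}, $$
and $k_1k_2$ is the rotation matrix with angle $\varphi=\arctan\frac s{1+y}$. In $K$ this matrix is $\exp(\pm2\varphi Y_1)=u(\pm x,1+y)$. We choose the sign of $x$ so that the plus sign occurs.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:halfspace}, $\Phi_\Delta$ is positive definite if and only if the Knapp--Stein kernel is reflection positive. For $\sigma=0$ this relation between the two conformal groups is studied in \cite{NO}.
\end{remark}

\section{The Fourier transform of the kernel}

In this section we diagonalize the operator
$$ \kappa_\Delta=\int_{\R^{n-1}}\mathcal K_\Delta(x,1)\,dx\in\End(V_\sigma)\qquad(\Re\Delta>\rho) $$
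and show that it determines the full Fourier transform of $\mathcal K_\Delta$. The operator $\kappa_\Delta$ commutes with $M$, so it acts on each $W_\tau$ by a scalar $\kappa_\Delta(\tau)$.

\subsection{A recursion for the eigenvalues}

We write $X_{jk}$ and $Y_j$ also for their images under $d\sigma$.

\begin{lemma}\label{lem:recursion}
Let $\tau$ and $\tau'=\tau+e_i$ occur in $\sigma$, and suppose that $\pr_{\tau'}Y_j\pr_\tau\neq0$ for some $j$. Then
\begin{equation}\label{eq:recursion}
(z-l_i-1)\,\kappa_\Delta(\tau')=(z+l_i)\,\kappa_\Delta(\tau).
\end{equation}
\end{lemma}

\begin{proof}
By holomorphy we may assume that $\Re\Delta$ is large. Put $u=u(x,1)$ and $s=1+\|x\|^2$. In the Clifford algebra we have $u^{-1}=s^{-1/2}(1-\sum_kx_k\eta_k)$, and differentiation gives
$$ s\,(\partial_ju)u^{-1}=2Y_j+2\sum_kx_kX_{jk},\qquad s\,u^{-1}(\partial_ju)=2Y_j-2\sum_kx_kX_{jk}. $$
Therefore $F(x)=\mathcal K_\Delta(x,1)$ satisfies
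$$ s\,\partial_jF+2\Delta x_jF=2\Big(Y_j+\sum_kx_kX_{jk}\Big)F=2F\Big(Y_j-\sum_kx_kX_{jk}\Big). $$
Let $Q_j=\int x_jF\,dx$. Integration by parts gives $\int s\,\partial_jF\,dx=-2Q_j$, so
\begin{equation}\label{eq:Q}
(\Delta-1)Q_j-\sum_kX_{jk}Q_k=Y_j\kappa_\Delta,\qquad(\Delta-1)Q_j+\sum_kQ_kX_{jk}=\kappa_\Delta Y_j.
\end{equation}
The $M$-equivariance of $F$ implies $[X_{ab},Q_j]=\delta_{bj}Q_a-\delta_{aj}Q_b$. For the Casimir element $C=-\sum_{a<b}X_{ab}^2$ of $\mathfrak m$ it follows that
$$ \sum_k(X_{jk}Q_k+Q_kX_{jk})=[C,Q_j],\qquad\sum_k(X_{jk}Q_k-Q_kX_{jk})=(n-2)Q_j. $$
Since $\Delta-\frac n2=z-\frac12$, the identities \eqref{eq:Q} become
$$ (z-\tfrac12)Q_j-\tfrac12[C,Q_j]=Y_j\kappa_\Delta,\qquad(z-\tfrac12)Q_j+\tfrac12[C,Q_j]=\kappa_\Delta Y_j. $$
On $W_\tau$ the element $C$ acts by $\sum_al_a^2$ plus a constant independent of $\tau$. Its eigenvalues on $W_{\tau'}$ and $W_\tau$ thus differ by $2l_i+1$. With $Q=\pr_{\tau'}Q_j\pr_\tau$ and $Y=\pr_{\tau'}Y_j\pr_\tau$ we obtain
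$$ (z-l_i-1)Q=\kappa_\Delta(\tau)Y,\qquad(z+l_i)Q=\kappa_\Delta(\tau')Y. $$
Eliminating $Q$ proves the claim.
\end{proof}

\subsection{The closed formula}

To solve the recursion we need an initial value. Put $\gamma(z)=1$ for odd $n$, and
$$ \gamma(z)=\frac{2^{1-2z}\pi\,\Gamma(2z)}{\Gamma(z+\frac12\pm\sigma_m)}\qquad\text{for even }n. $$

\begin{lemma}\label{lem:initial}
For $\tau^+=(\sigma_1,\ldots,\sigma_r)$ we have
$$ \kappa_\Delta(\tau^+)=\pi^r\gamma(z)\prod_{i=1}^r(\Delta+\sigma_i-i)^{-1}. $$
\end{lemma}

\begin{proof}
Use the maximal torus of $K$ that rotates the planes $\langle e_{2i-1},e_{2i}\rangle$. A highest weight unit vector $v_\sigma$ is also a highest weight vector for $M$, so it lies in $W_{\tau^+}$. The function
$$ c_\sigma(x)=\langle\sigma(u(x,1))v_\sigma,v_\sigma\rangle $$
satisfies $c_{\sigma+\sigma'}=c_\sigma c_{\sigma'}$, because the Cartan product is generated by $v_\sigma\otimes v_{\sigma'}$. Put $s_k=1+\sum_{j\geq2k-1}x_j^2$.

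First let $\sigma=e_1+\cdots+e_k$ with $k<m$. Then $v_\sigma=f_1\wedge\cdots\wedge f_k$, where $f_a\in\C^n$ is a unit vector of weight $e_a$. By \eqref{eq:u}, the compression of $u(x,1)$ to $e_n^\perp$ is $1-2xx^\top/s_1$. Hence
$$ c_\sigma(x)=1-\frac2{s_1}\sum_{a\leq k}|\langle f_a,x\rangle|^2=\frac{s_{k+1}}{s_1}. $$

Next let $\sigma$ be a spin or half-spin representation. The element $\eta_j$ is a sum of root vectors unless $n$ is even and $j=n-1$. In that case it lies in the Lie algebra of the torus and acts on $v_\sigma$ by $\pm i$. So $c_\sigma=s_1^{-1/2}\epsilon$, with $\epsilon=1$ for odd $n$ and $\epsilon=1\pm ix_{n-1}$ for even $n$.

For general $\sigma$ we conclude that
$$ c_\sigma=s_1^{-\sigma_1}\epsilon^{2|\sigma_m|}\prod_{k=2}^ms_k^{|\sigma_{k-1}|-|\sigma_k|}. $$
Now integrate $s_1^{-\Delta}c_\sigma$ successively over the planes $(x_{2k-1},x_{2k})$ for $k=1,\ldots,r$, using
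$$ \int_{\R^2}s_k^{-a}\,dx_{2k-1}\,dx_{2k}=\frac\pi{a-1}\,s_{k+1}^{1-a}. $$
In step $k$ the exponent is $a=\Delta+\sigma_k-k+1$. This gives the formula for odd $n$. For even $n$ the integral
$$ \int_\R(1+it)^{-(z+\frac12-\sigma_m)}(1-it)^{-(z+\frac12+\sigma_m)}\,dt $$
remains, and it equals $\gamma(z)$ by Cauchy's beta integral.
\end{proof}

\begin{proposition}\label{prop:kappa}
For all $\tau\preceq\sigma$ we have
\begin{equation}\label{eq:kappa}
\kappa_\Delta(\tau)=\pi^r\gamma(z)\prod_{i=1}^r\frac{\Gamma(z\pm l_i)}{\Gamma(z+\frac12\pm\lambda_i)}.
\end{equation}
\end{proposition}

\begin{proof}
Join two $M$-types $\tau\neq\tau'$ of $\sigma$ by an edge if $\pr_{\tau'}Y_j\pr_\tau\neq0$ for some $j$. The resulting graph is connected, since $\sigma$ is irreducible and $\mathfrak k$ is spanned by $\mathfrak m$ and the $Y_j$. The $Y_j$ span the standard representation of $M$, so every edge has the form $\{\tau,\tau+e_i\}$. For large $\Delta$, the recursion \eqref{eq:recursion} therefore determines all eigenvalues from $\kappa_\Delta(\tau^+)$.

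The right hand side of \eqref{eq:kappa} satisfies \eqref{eq:recursion}. For $\tau=\tau^+$ we have $l_i=\lambda_i-\frac12$, and it agrees with Lemma~\ref{lem:initial}. Analytic continuation in $\Delta$ completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{prop:kappa} by itself is not new. The operator $\kappa_\Delta$ is a Harish-Chandra $c$-function of $H$, and these were computed in \cite{EKM}. For self-dual tensor representations, \eqref{eq:recursion} is the recursion of \cite{ABF} up to a sign caused by the reflection along $e_n$. That recursion is in turn modeled on \cite{BOO}. We have included a direct proof because we need spinors and chiral representations, as well as the exact normalization, which is not determined in \cite{ABF}.
\end{remark}

To see the signs of \eqref{eq:kappa}, put $N_i=\Delta-|\sigma_i|-n+1+i$ for $1\leq i\leq m$. If $|l|=c+\rho-i$ with $c\in|\sigma_i|-\mathbb N_0$, then
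\begin{equation}\label{eq:P}
\frac{\Gamma(z\pm l)}{\Gamma(z+\frac12\pm\lambda_i)}=P_i(c):=\frac{(N_i)_{|\sigma_i|-c}}{(\Delta+c-i)_{|\sigma_i|-c+1}},
\end{equation}
where $(a)_k$ is the Pochhammer symbol. We call $c$ \emph{admissible} for $i$ in the following two cases:
\begin{itemize}
\item $i\leq r$ and $c=|\tau_i|$ for some $\tau\preceq\sigma$;
\item $n$ is even, $i=m$, and $c=\nu+\frac12$ for some $\nu$ in the discrete sum in \eqref{eq:Htau}.
\end{itemize}

\begin{lemma}\label{lem:signs}
Let $\Delta\geq\Delta_\sigma$ and $\Delta>\rho$.
\begin{enumerate}[(i)]
\item For admissible $c$ we have $P_i(c)\geq0$. Equality holds if and only if $\Delta=\Delta_\sigma$, $i=p$ and $c<\sigma_1$.
\item We have $\gamma(z)\geq0$. Equality holds if and only if $\Delta=\Delta_\sigma$ and $p=\frac n2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:P} is positive because $\Delta+c-i=z+|l|>0$. For even $n$ we also note that $z+\frac12-|\sigma_m|=N_m$.

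If $\sigma_1\leq\frac12$, then $\Delta>\Delta_\sigma$ and $c=|\sigma_i|$, and for even $n$ we have $N_m>0$. So all quantities are positive.

If $\sigma_1\geq1$, then
$$ N_i=(\Delta-\Delta_\sigma)+(\sigma_1-|\sigma_i|)+(i-p). $$
For $i<p$ the interlacing condition forces $c=\sigma_i$, so the numerator in \eqref{eq:P} is $1$. For $i\geq p$ we have $N_i\geq0$, with equality exactly when $i=p$ and $\Delta=\Delta_\sigma$. Both claims follow.
\end{proof}

\subsection{Explicit Hilbert spaces on the light cone}

Write
$$ \Omega=\{\xi=(\xi',\xi_0)\in\R^{n-1}\times\R:\xi_0>\|\xi'\|\},\qquad|\xi|^2=\xi_0^2-\|\xi'\|^2. $$
We embed $\Omega$ into $\C^n$ by $\widetilde\xi=(-i\xi',\xi_0)$ and extend $\sigma$ holomorphically to $\Spin(n,\C)$. Let $\beta_\xi$ be the unique element of the form $\exp(iY_v)$, $v\in\R^{n-1}$, with $\beta_\xi e_n=\widetilde\xi/|\xi|$. The operator $\sigma(\beta_\xi)$ is Hermitian, and its norm is at most $(2\xi_0/|\xi|)^{\sigma_1}$.

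\begin{theorem}\label{thm:Laplace}
For $\Re\Delta>\sigma_1+\frac{n-2}2$ we have
$$ \mathcal K_\Delta(x,y)=\int_\Omega e^{-y\xi_0+i\langle x,\xi'\rangle}\,\sigma(\beta_\xi)\,w_\Delta\,\sigma(\beta_\xi)\,|\xi|^{2\Delta-n}\,d\xi, $$
where $w_\Delta=\sum_{\tau\preceq\sigma}w_\Delta(\tau)\pr_\tau$ and
\begin{equation}\label{eq:w}
w_\Delta(\tau)=\frac{\kappa_\Delta(\tau)}{(2\pi)^{n-1}\Gamma(2z)}.
\end{equation}
\end{theorem}

\begin{proof}
For $w\in\End_M(V_\sigma)$ let $F_w(x,y)$ be the integral with $w$ in place of $w_\Delta$. By the norm bound for $\sigma(\beta_\xi)$, it converges and is holomorphic on the tube $\{\Re y>\|\operatorname{Im}x\|\}$. This tube contains both the real half-space and $\widetilde\Omega$.

Let $S\subseteq\Spin(n,\C)$ be the connected subgroup with Lie algebra $\mathfrak m+\sum_j\R iY_j$. It acts on $\widetilde\Omega$ as the Lorentz group, and the stabilizer of $e_n$ is $M$. Let $\theta$ be the involution of $S$ that fixes $M$ and inverts each $\beta_\xi$. Call $f:\widetilde\Omega\to\End(V_\sigma)$ \emph{covariant of degree $d$} if
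$$ f(cg\zeta)=c^d\sigma(g)f(\zeta)\sigma(\theta g)^{-1}\qquad(c>0,\ g\in S). $$
These are exactly the functions
$$ f(\widetilde\xi)=|\xi|^d\sigma(\beta_\xi)f(e_n)\sigma(\beta_\xi)\qquad\text{with }f(e_n)\in\End_M(V_\sigma). $$

The exponent in the integral is $-\zeta\cdot\widetilde\xi$ for $\zeta=(x,y)$, where the dot denotes the standard bilinear form on $\C^n$. A change of variables shows that $F_w$ is covariant of degree $-2\Delta$. By \eqref{eq:u}, the holomorphic extension of $\mathcal K_\Delta$ near $e_n$ satisfies $\mathcal K_\Delta(\widetilde\xi)=|\xi|^{-2\Delta}\sigma(\beta_\xi)^2$. So if $F_w(e_n)=\mathrm{id}$, then $F_w=\mathcal K_\Delta$ near $e_n$ in $\widetilde\Omega$. The same then holds on the real half-space by analytic continuation.

If $F_w(e_n)=0$, then $F_w=0$, and $w=0$ by uniqueness of the Laplace transform. The linear map $w\mapsto F_w(e_n)$ of $\End_M(V_\sigma)$ is thus bijective. So there is a unique $w$ with $F_w=\mathcal K_\Delta$, and it depends holomorphically on $\Delta$. For large $\Delta$, Fourier inversion in $x$ at $\xi'=0$ gives
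$$ \kappa_\Delta=(2\pi)^{n-1}\int_0^\infty e^{-\xi_0}\xi_0^{2\Delta-n}\,d\xi_0\cdot w=(2\pi)^{n-1}\Gamma(2z)\,w. $$
This proves \eqref{eq:w} for large $\Delta$, and for all $\Delta$ by continuation.
\end{proof}

\begin{corollary}\label{cor:model}
Let $L=L_{\sigma,\Delta}$ be unitary, non-trivial and not massless. Then $w_\Delta\geq0$, and
$$ L(n_xa_t)v\mapsto(2y)^\Delta e^{-y\xi_0+i\langle x,\xi'\rangle}\sigma(\beta_\xi)v\qquad(y=e^t,\ v\in V_\sigma) $$
extends to a unitary map onto the space of functions $f:\Omega\to V_\sigma$ with
$$ \|f\|^2=\int_\Omega\langle w_\Delta f(\xi),f(\xi)\rangle|\xi|^{2\Delta-n}\,d\xi<\infty, $$
taken modulo null vectors.
\end{corollary}

\begin{proof}
For $\sigma\neq0$ we have $\Delta>\rho$, and $w_\Delta\geq0$ by Lemma~\ref{lem:signs}. For $\sigma=0$ we have $\kappa_\Delta=\pi^\rho\Gamma(z)/\Gamma(\Delta)$. By the duplication formula, $w_\Delta$ is then a positive multiple of $1/\Gamma(z+\frac12)$, which is positive for $z>-\frac12$.

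The vectors $L(n_xa_t)v$ span a dense subspace by Lemma~\ref{lem:GNS}. The map preserves their inner products by Lemma~\ref{lem:halfspace} and Theorem~\ref{thm:Laplace}. If $f$ is orthogonal to the image, then the Laplace transform of $|\xi|^{2\Delta-n}\sigma(\beta_\xi)w_\Delta f(\xi)$ vanishes. Hence $w_\Delta f=0$ almost everywhere.
\end{proof}

\begin{remark}
Operator-valued Riesz measures on general symmetric cones are studied in \cite{Clerc,HN}. For $n=4$ the explicit weights go back to Mack \cite{Mack}.
\end{remark}

\section{The Plancherel formula and branching laws}

We now compute the spherical transform of $\Phi_\Delta$ from the eigenvalues $\kappa_\Delta(\tau)$. Their signs then give the branching laws.

\subsection{The spherical transform}

Let $\omega$ contain $\sigma$ exactly once. Whenever the integral converges, define the scalar $b_\Delta(\omega)$ by
\begin{equation}\label{eq:defb}
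\int_H\Psi_\omega(h)\Phi_\Delta(h^{-1})\,dh=b_\Delta(\omega)\,\mathrm{id}_{V_\sigma}.
\end{equation}
The left hand side is a scalar because it commutes with $\sigma(K)$. For tempered $\omega$ we have $\|\Psi_\omega(a_t)\|\leq C(1+|t|)e^{-\rho|t|}$ by \cite{CHH}. In this case \eqref{eq:defb} converges and is holomorphic for $\Re\Delta>\rho$.

\begin{proposition}\label{prop:principal}
For $\tau\preceq\sigma$, $\nu\in\C$ and sufficiently large $\Re\Delta$ we have
\begin{equation}\label{eq:bprincipal}
b_\Delta(\omega_{\tau,\nu})=4^\Delta\,\kappa_\Delta(\tau)\,\frac{\Gamma(z\pm\nu)}{\Gamma(2z)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega=\omega_{\tau,\nu}$ and use the embedding
$$ (jv)(ka_tn_x)=e^{-(\nu+\rho)t}\pr_\tau\sigma(k)^{-1}v. $$
For large $\Re\Delta$ the integral $\int_H\omega(h)j\Phi_\Delta(h^{-1})\,dh$ converges in the space of continuous sections. It is a $K$-map from $V_\sigma$ to $\omega$, so it equals $b_\Delta(\omega)j$.

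Apply it to $v\in W_\tau$ and evaluate at the identity. Since $dh=e^{2\rho t}dk\,dt\,dx$ for $h=ka_tn_x$, we get
\begin{align*}
b_\Delta(\omega)v&=\int_H\big(j\Phi_\Delta(h)v\big)(h)\,dh=\pr_\tau\int_\R\int_{\R^{n-1}}e^{(\rho-\nu)t}\Phi_\Delta(a_tn_x)v\,dx\,dt\\
&=\pr_\tau\int_\R e^{-(\rho+\nu)t}\int_{\R^{n-1}}\Phi_\Delta(n_xa_t)v\,dx\,dt.
\end{align*}
By Lemma~\ref{lem:halfspace} and homogeneity, the inner integral is $(4y)^\Delta(1+y)^{-2z}\kappa_\Delta v$ with $y=e^t$. The claim follows from
\begin{equation*}
\int_0^\infty y^{z-\nu}(1+y)^{-2z}\,\frac{dy}y=\frac{\Gamma(z\pm\nu)}{\Gamma(2z)}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:Plancherel}
Let $\Re\Delta>\rho$. For every irreducible tempered $\omega$ containing $\sigma$, the scalar $b_\Delta(\omega)$ is given by \eqref{eq:b}, with removable singularities in $z$ filled in. Moreover,
\begin{equation}\label{eq:inversion}
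\Phi_\Delta(h)=\frac1{\dim\sigma}\int b_\Delta(\omega)\Psi_\omega(h)\,d\mu(\omega)\qquad(h\in H).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{fact:sub} we have $\Psi_\omega=\Psi_{\omega_{\tau,\nu}}$ for some $\tau\preceq\sigma$ and $\nu\in\C$. So \eqref{eq:bprincipal} holds for $\omega$ when $\Re\Delta$ is large, and then for $\Re\Delta>\rho$ by holomorphy.

Now insert \eqref{eq:kappa}. For even $n$ use $\lambda_m=\sigma_m$, and for odd $n$ use
$$ \Gamma(2z)=2^{2z-1}\pi^{-1/2}\Gamma(z)\Gamma(z+\tfrac12). $$
This gives \eqref{eq:b} with $\Lambda=(l_1,\ldots,l_r,\nu)$. The expression is invariant under permutations and sign changes of $\Lambda$, so it depends only on the infinitesimal character.

To prove \eqref{eq:inversion}, note that $\phi=\tr\Phi_\Delta$ lies in $L^2(H)$ because $\Re\Delta>\rho$. The Schur orthogonality relations for $K$ and \eqref{eq:defb} give
$$ \int_H\phi(h)\,\omega(h^{-1})\,dh=\frac{b_\Delta(\omega)}{\dim\sigma}P_\sigma $$
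for tempered $\omega$ containing $\sigma$, and zero for all other tempered $\omega$. These integrals converge absolutely on $K$-finite vectors. Truncating $\phi$ by $K$-biinvariant cutoffs shows that they form the $L^2$-Fourier transform of $\phi$.

By \eqref{eq:b}, $b_\Delta(\omega_{\tau,\nu})$ decays exponentially along $i\R$. Only finitely many $\tau$ and finitely many discrete series occur. So $b_\Delta$ is $\mu$-integrable by \eqref{fact:Planch}, and the inversion formula for $H$ yields
$$ \tr\Phi_\Delta(h)=\frac1{\dim\sigma}\int b_\Delta(\omega)\tr\Psi_\omega(h)\,d\mu(\omega). $$
This holds for all $h$, since both sides are continuous. Replacing $h$ by $kh$ and using that $\sigma(K)$ spans $\End(V_\sigma)$ proves \eqref{eq:inversion}.
\end{proof}

\subsection{Branching laws for all positive energy representations}

Recall the representations $\mathcal H_\tau$ from \eqref{eq:Htau}.

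\begin{theorem}\label{thm:branching}
Let $L=L_{\sigma,\Delta}$ be unitary and non-trivial. Its restriction to $H$ is as follows.
\begin{enumerate}
\item\label{it:long} If $\sigma\neq0$ and $\Delta>\Delta_\sigma$, then
$$ L|_H\simeq\bigoplus_{\tau\preceq\sigma}\mathcal H_\tau. $$
\item\label{it:short} If $\sigma_1\geq1$, $p<\frac n2$ and $\Delta=\Delta_\sigma$, then
$$ L|_H\simeq\bigoplus_{\tau\preceq\sigma,\ |\tau_p|=\sigma_1}\mathcal H_\tau. $$
\item\label{it:even} If $n$ is even, $\sigma=(s,\ldots,s,\pm s)$ with $s>0$ and $\Delta=\Delta_\sigma$, then $L|_H\simeq D^\pm_{\tau,s-1/2}$ with $\tau=(s,\ldots,s)$.
\item\label{it:odd} If $n$ is odd, $\sigma=(\frac12,\ldots,\frac12)$ and $\Delta=\Delta_\sigma$, then $L|_H\simeq\omega_{\tau,0}$ with $\tau=(\frac12,\ldots,\frac12)$.
\item\label{it:scalar} If $\sigma=0$, then
$$ L|_H\simeq\begin{cases}\mathcal H_0&\text{for }\Delta\geq\rho,\\ \mathcal H_0\oplus\omega_{0,\rho-\Delta}&\text{for }\rho-\frac12<\Delta<\rho,\\ \omega_{0,1/2}&\text{for }\Delta=\rho-\frac12.\end{cases} $$
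\end{enumerate}
If $\Delta>\rho$, the decomposition is given by the Plancherel formula
$$ \Big\|\sum_aL(h_a)v_a\Big\|^2=\frac1{\dim\sigma}\int\Big\|\sum_a\omega(h_a)j_\omega v_a\Big\|^2b_\Delta(\omega)\,d\mu(\omega) $$
for finitely many $h_a\in H$ and $v_a\in V_\sigma$.
\end{theorem}

\begin{proof}
First let $\Delta>\rho$. By \eqref{fact:disc} and \eqref{fact:Planch}, the part of $\mu$ on representations containing $\sigma$ is carried by the constituents of the $\mathcal H_\tau$ with $\tau\preceq\sigma$. By Theorem~\ref{thm:Plancherel} and \eqref{eq:P}, we have on these constituents
\begin{align*}
b_\Delta(\omega_{\tau,\nu})&=4^\Delta\pi^r\gamma(z)\frac{|\Gamma(z+\nu)|^2}{\Gamma(2z)}\prod_{i=1}^rP_i(|\tau_i|),\\
b_\Delta(D^\varepsilon_{\tau,\nu})&=2^n\pi^mP_m(\nu+\tfrac12)\prod_{i=1}^{m-1}P_i(\tau_i).
\end{align*}
These numbers are non-negative by Lemma~\ref{lem:signs}. Lemma~\ref{lem:GNS} and \eqref{eq:inversion} now give the Plancherel formula, and show that $L|_H$ is the direct integral over $\{b_\Delta>0\}$ with respect to $\mu$. By Lemma~\ref{lem:signs} there are three possibilities.
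\begin{itemize}
\item If $\Delta>\Delta_\sigma$, then $b_\Delta$ has no zeros. This proves \eqref{it:long}, and \eqref{it:scalar} for $\Delta>\rho$.
\item If $\Delta=\Delta_\sigma$ and $p<\frac n2$, then $b_\Delta$ vanishes exactly where $|\tau_p|<\sigma_1$. This proves \eqref{it:short}.
\item If $\Delta=\Delta_\sigma$ and $p=\frac n2$, then $\tau=(s,\ldots,s)$ and $\gamma(z)=0$. Moreover, $P_m(\nu+\frac12)$ is non-zero only for $\nu=s-\frac12$. This proves \eqref{it:even} for $s\geq1$.
\end{itemize}

Next let $\sigma_1=\frac12$. No discrete series contains $\sigma$, and all entries of $\tau$ are $\pm\frac12$. For $\Delta>\rho$ the measure $b_\Delta\,d\mu/\dim\sigma$ has total mass one, by \eqref{eq:inversion} at the identity. As $z\downarrow0$, the factors $P_i(\frac12)$ stay bounded and $\gamma(z)/\Gamma(2z)=O(z)$. So for each $\delta>0$ the mass of $\{|\nu|\geq\delta\}$ tends to zero. The functions $\Psi_{\omega_{\tau,\nu}}(h)$ are bounded and continuous in $\nu\in i\R$. Hence $\Phi_\rho$ is a convex combination of the functions $\Psi_{\omega_{\tau,0}}$. By \eqref{fact:disc} and \eqref{fact:odd}, all of these belong to the single irreducible representation named in \eqref{it:even} or \eqref{it:odd}. Lemma~\ref{lem:GNS} completes these two cases.

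The remaining part of \eqref{it:scalar} is known (see \cite{Seppanen}), and we recall the argument. Write $\varphi_\nu=\Psi_{\omega_{0,\nu}}$. For $z>0$, formula \eqref{eq:inversion} reads
$$ \Phi_\Delta=\frac{C_n}{\Gamma(z+\frac12)\Gamma(z+\rho)}\int_{i\R}\Gamma(z\pm\nu)\frac{\Gamma(\rho\pm\nu)}{\Gamma(\pm\nu)}\,\varphi_\nu\,\frac{d\nu}{2\pi i} $$
with a constant $C_n>0$. By dominated convergence it remains true at $z=0$. When we continue it analytically to $-\frac12\leq z<0$, only the poles $\nu=\pm z$ cross the contour. They add the term
$$ \frac{2C_n\,\Gamma(2z)\Gamma(\rho-z)}{\Gamma(z+\frac12)\Gamma(z)\Gamma(-z)}\,\varphi_z=\frac{4^zC_n\,\Gamma(\rho-z)}{\sqrt\pi\,\Gamma(-z)}\,\varphi_z. $$
Its coefficient is positive, and $\varphi_z$ belongs to the complementary series $\omega_{0,-z}$. The continuous density is positive for $z>-\frac12$ and vanishes for $z=-\frac12$. We conclude again by Lemma~\ref{lem:GNS}.
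\end{proof}

\begin{remark}
For non-massless representations, Corollary~\ref{cor:model} and Theorem~\ref{thm:branching} involve the same set of $M$-types, namely those with $w_\Delta(\tau)>0$. The reason is that \eqref{eq:bprincipal} can be written as
$$ b_\Delta(\omega_{\tau,\nu})=4^\Delta(2\pi)^{n-1}w_\Delta(\tau)\,\Gamma(z\pm\nu). $$
\end{remark}

\section{Applications}

We first compare Theorem~\ref{thm:branching} with the questions raised in \cite{PSS}. Then we interpret Theorem~\ref{thm:Plancherel} as the evaluation of a period integral.

\subsection{Conformal fields on de Sitter space}

In the notation of \cite{PSS} we have $d=n-1$, and $\mathcal R_{\Delta,J}$ is $L_{\sigma,\Delta}$ with $\sigma=(J,0,\ldots,0)$. Their principal series $\mathcal P_{\rho+\nu,s}$ is $\omega_{s,\nu}$, where $s$ stands for $(s,0,\ldots,0)$.

\begin{corollary}\label{cor:PSS}
Let $n\geq4$ and let $J\geq1$ be an integer. Then
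$$ \mathcal R_{\Delta,J}|_H\simeq\bigoplus_{s=0}^J\int^\oplus_{i\R_{>0}}\omega_{s,\nu}\,d\nu\qquad(\Delta>J+n-2). $$
For $\Delta=J+n-2$ only the summand $s=J$ occurs. In both cases the density is
$$ b_\Delta(\omega_{s,\nu})=2^n\pi^{\frac n2}\,\frac{(\Delta-J-n+2)_{J-s}}{(\Delta+s-1)_{J-s+1}}\cdot\frac{\Gamma(\Delta-\rho\pm\nu)}{\Gamma(\Delta-1)\Gamma(\Delta-\frac n2+1)}. $$
\end{corollary}

\begin{proof}
Here $p=1<\frac n2$ and $\sigma_m=0$, so no discrete series occurs. Apply Theorem~\ref{thm:branching}~\eqref{it:long} and \eqref{it:short}. The density differs from the scalar density
$$ \frac{2^n\pi^{n/2}\,\Gamma(z\pm\nu)}{\Gamma(z+\frac12)\Gamma(\Delta)} $$
only in the factor \eqref{eq:P} with $i=1$. For $\sigma=0$ that factor equals $(\Delta-1)^{-1}$.
\end{proof}

This proves the conjecture in \cite[Table 1.4]{PSS}. In particular it excludes the exceptional series, which the numerical tests in that paper could not rule out in general.

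\begin{example}
Let $n=4$ and write $\sigma=(j+\bar j,j-\bar j)\neq0$ with $j,\bar j\in\frac12\mathbb N_0$. The $M$-types are the spins $s=|j-\bar j|,\ldots,j+\bar j$. The summand $\mathcal H_s$ contains the discrete series $D^\varepsilon_{s,\nu}$ with
$$ \nu=|j-\bar j|-\tfrac12,\ |j-\bar j|-\tfrac32,\ \ldots,\qquad\nu>0. $$
Above the unitarity bound all $\mathcal H_s$ occur. For a conserved field, that is for $j\bar j\neq0$ and $\Delta=j+\bar j+2$, only $\mathcal H_{j+\bar j}$ occurs. For a massless field, that is for $j\bar j=0$ and $\Delta=j+\bar j+1$, the restriction is $D^\varepsilon_{s,s-1/2}$ with $s=j+\bar j$.
\end{example}

Theorem~\ref{thm:branching} also shows how little of the unitary dual of $H$ can arise from conformal multiplets.

\begin{corollary}
The only non-tempered irreducible representations of $H$ that occur in some $L_{\sigma,\Delta}|_H$ are the trivial representation and the spherical complementary series $\omega_{0,\nu}$ with $0<\nu\leq\frac12$. They occur only for $\sigma=0$, and then for $\Delta=0$ and $\Delta=\rho-\nu$, respectively.
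\end{corollary}

\subsection{Local periods}

Let $v_1,\ldots,v_{\dim\sigma}$ be an orthonormal basis of $V_\sigma$, and let $\omega$ be an irreducible tempered representation containing $\sigma$. The vector
$$ \mathbf v=\sum_av_a\otimes\overline{j_\omega v_a}\in L_{\sigma,\Delta}\otimes\overline\omega $$
is $K$-invariant. Its matrix coefficient on $H$ is $\tr\big(\Phi_\Delta(h)\Psi_\omega(h^{-1})\big)$. So \eqref{eq:defb} and Theorem~\ref{thm:Plancherel} give the following result.

\begin{corollary}
If $L_{\sigma,\Delta}$ is unitary and $\Delta>\rho$, then
$$ \int_H\big\langle(L_{\sigma,\Delta}\otimes\overline\omega)(h)\mathbf v,\mathbf v\big\rangle\,dh=\dim\sigma\cdot b_\Delta(\omega), $$
with $b_\Delta(\omega)$ given by \eqref{eq:b}.
\end{corollary}

When $L_{\sigma,\Delta}$ is a holomorphic discrete series of $\mathrm{SO}_0(n,2)$, this evaluates the archimedean integral of Ichino and Ikeda \cite{II} on the lowest $K$-type, for arbitrary vector weight.

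\begin{thebibliography}{99}

\bibitem{AL} E. Angelopoulos and M. Laoues, \emph{Masslessness in $n$-dimensions}, Rev. Math. Phys. \textbf{10} (1998).

\bibitem{ABF} C. Arends, F. Bang-Jensen and J. Frahm, \emph{Explicit Hilbert spaces for the unitary dual of rank one orthogonal groups and applications}, arXiv preprint (2024).

\bibitem{BOO} T. Branson, G. \'Olafsson and B. {\O}rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. \textbf{135} (1996).

\bibitem{Clerc} J.-L. Clerc, \emph{Laplace transform and unitary highest weight modules}, J. Lie Theory \textbf{5} (1995).

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988).

\bibitem{vDH} G. van Dijk and S. C. Hille, \emph{Canonical representations related to hyperbolic spaces}, J. Funct. Anal. \textbf{147} (1997).

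\bibitem{EKM} M. Eguchi, S. Koizumi and M. Mamiuda, \emph{The expressions of the Harish-Chandra $C$-functions of semisimple Lie groups $\Spin(n,1)$, $\mathrm{SU}(n,1)$}, J. Math. Soc. Japan \textbf{51} (1999).

\bibitem{EHW} T. Enright, R. Howe and N. Wallach, \emph{A classification of unitary highest weight modules}, in: Representation theory of reductive groups, Progr. Math. \textbf{40}, Birkh\"auser, 1983.

\bibitem{HN} J. Hilgert and K.-H. Neeb, \emph{Vector valued Riesz distributions on Euclidian Jordan algebras}, J. Geom. Anal. \textbf{11} (2001).

\bibitem{Hirai} T. Hirai, \emph{The Plancherel formula for the Lorentz group of $n$-th order}, Proc. Japan Acad. \textbf{42} (1966).

\bibitem{Howe} R. Howe, \emph{Reciprocity laws in the theory of dual pairs}, in: Representation theory of reductive groups, Progr. Math. \textbf{40}, Birkh\"auser, 1983.

\bibitem{II} A. Ichino and T. Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. \textbf{19} (2010).

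\bibitem{Jakobsen} H. P. Jakobsen, \emph{Hermitian symmetric spaces and their unitary highest weight modules}, J. Funct. Anal. \textbf{52} (1983).

\bibitem{Knapp} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{LPSS} M. Loparco, J. Penedones, K. Salehi Vaziri and Z. Sun, \emph{The K\"all\'en--Lehmann representation in de Sitter spacetime}, J. High Energy Phys. (2023).

\bibitem{Mack} G. Mack, \emph{All unitary ray representations of the conformal group $\mathrm{SU}(2,2)$ with positive energy}, Comm. Math. Phys. \textbf{55} (1977).

\bibitem{NO} K.-H. Neeb and G. \'Olafsson, \emph{Reflection positivity and conformal symmetry}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Neretin} Yu. A. Neretin, \emph{Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric space}, J. Funct. Anal. \textbf{189} (2002).

\bibitem{OO} G. \'Olafsson and B. {\O}rsted, \emph{Generalizations of the Bargmann transform}, in: Lie theory and its applications in physics, World Scientific, 1996.

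\bibitem{PSS} J. Penedones, K. Salehi Vaziri and Z. Sun, \emph{Hilbert space of quantum field theory in de Sitter spacetime}, arXiv:2301.04146.

\bibitem{Seppanen} H. Sepp\"anen, \emph{Branching of some holomorphic representations of $\mathrm{SO}(2,n)$}, J. Lie Theory \textbf{17} (2007).

\bibitem{Thieleker} E. Thieleker, \emph{The unitary representations of the generalized Lorentz groups}, Trans. Amer. Math. Soc. \textbf{199} (1974).

\bibitem{Zhang} G. Zhang, \emph{Berezin transform on real bounded symmetric domains}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\end{thebibliography}

\end{document}
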